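\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,theorem,cite,appendix}
\usepackage[margin=1in]{geometry}

\title{The Secrecy Capacity Region of the Gaussian MIMO Relay Broadcast Channel under Strong Cooperation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theorembodyfont{\normalfont}
\newtheorem{Remark}{Remark}
\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newenvironment{proof}{\medskip\par\noindent{\bf Proof:\,}}{\mbox{\,$\blacksquare$}\par\medskip}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\maketitle

\begin{abstract}
We study a broadcast channel whose two users cooperate while each keeps its message secret from the other. For the Gaussian channel with any number of antennas at each node, we determine the secrecy capacity region in the limit of large relay power. The relay jams, and forwards its observation and its jamming signal after subtracting a linear function of its own codeword. This function is chosen so that forwarding leaks nothing about the relay's message, and dirty paper coding lets the other user take full advantage of what is forwarded. The converse holds at every relay power. It rests on an extremal inequality for three Gaussian channels, two of which need not be ordered. We also determine the secrecy capacity region under unlimited two-sided cooperation over noisy links, for all Gaussian MIMO channels and for all more capable discrete memoryless channels.
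\end{abstract}

\section{Introduction}

A wireless receiver hears signals that are meant for other receivers. It can use them to help those receivers, and it can use them to eavesdrop. When users cooperate without trusting each other, these two uses conflict, since whatever a user passes on may reveal its own message. This paper determines the largest secrecy rates that cooperation can provide to two such users.

Secrecy capacity was introduced by Wyner \cite{Wyner} and found for general single-user channels by Csisz\'ar and K\"orner \cite{CK}. References \cite{KW,OH,LS} solve the Gaussian multiple-input multiple-output (MIMO) wiretap channel. Reference \cite{LMSY} bounds the secrecy capacity region of the broadcast channel (BC) in which each user eavesdrops on the other, and \cite{LLPS} finds this region for the Gaussian MIMO BC. In these works, the users do not cooperate. References \cite{DS,LK} study cooperating receivers without secrecy constraints. References \cite{Oohama,HY} consider an untrusted relay that has no message of its own, and \cite{Dai} considers a trusted relay. Reference \cite{GKPC} treats cooperating receivers with one confidential message, and solves semi-deterministic and physically degraded channels.

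Our model is the cooperative relay broadcast channel (CRBC) of Ekrem and Ulukus \cite{EU}. Both messages are confidential, and user 1 acts as a relay for user 2. They showed that cooperation gives both users of a scalar Gaussian BC a positive secrecy rate. They also found one boundary point of the secrecy capacity region in the limit of large relay power, namely the point at which user 1 has no message. Their bounds do not meet when both messages are present. To our knowledge, this region has remained unknown even in the scalar case and in this limit.

A scalar example shows why relay power alone does not settle the question. Let the transmitter send $X=U+\tilde U$, where $U$ is meant for user 1 and $\tilde U$ for user 2. If user 1 forwards its observation, it gives away $U$. If it first subtracts $U$, as in \cite{EU}, it hands user 2 a clean look at $\tilde U$. User 2 can then cancel $\tilde U$ from its own observation, and so it again learns more about $U$. If user 1 jams, it also destroys what user 2 hears of $\tilde U$. We show that all three losses can be avoided at once.

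In this paper, we find the secrecy capacity region of the Gaussian MIMO CRBC in the limit of large relay power, for arbitrary channel matrices (Theorem~\ref{thm:main}). User 1 subtracts the linear function of $U$ that makes the forwarded signal independent of $U$ given what user 2 already hears. The transmitter handles the remaining part of $U$ by dirty paper coding (DPC) \cite{Costa}. The outer bound follows from an extremal inequality (Theorem~\ref{thm:ext}), which we prove directly for $n$-letter inputs.

We then turn to two-sided cooperation, where each user needs the other's observation in order to decode. If the users can talk without limit over noisy links, they can run a joint decoder that shows each of them only its own message. We find the resulting region for every Gaussian MIMO channel (Theorem~\ref{thm:two}) and for every more capable discrete memoryless BC (Theorem~\ref{thm:dm}).

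Our regions are exact when cooperation is not resource-limited. At a fixed finite relay power they are outer bounds, and we do not determine the capacity region there.

\section{The Channel Model and Definitions}

Until Section~\ref{sec:two}, cooperation is single-sided. The outputs of the Gaussian MIMO CRBC are
\begin{align}
Y_1&=H_1X+Z_1\\
Y_2&=H_2X+GX_1+Z_2
\end{align}
where $X$ is the input of the transmitter, $X_1$ is the input of user 1, and $Z_1,Z_2$ are independent standard Gaussian vectors. The real matrices $H_1,H_2$ and $G\neq0$ have arbitrary compatible sizes. The inputs satisfy $\frac1n\sum_iE\|X_i\|^2\le P$ and $\frac1n\sum_iE\|X_{1,i}\|^2\le P_r$, where $P>0$.

The messages $W_1,W_2$ are independent and uniform, with rates $R_1,R_2$. The encoder may be stochastic. User 1 forms $X_{1,i}$ from $Y_1^{i-1}$ and its private randomness. A pair $(R_1,R_2)$ is achievable if there is a sequence of codes in which each user decodes its message with vanishing error probability, and
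\begin{equation}
\frac1nI(W_1;Y_2^n)\to0,\qquad \frac1nI(W_2;Y_1^n,X_1^n)\to0
\end{equation}
The secrecy capacity region $\mathcal C(P_r)$ is the closure of the set of achievable pairs. We write $\mathcal C(\infty)$ for the closure of $\bigcup_{P_r}\mathcal C(P_r)$.

Let $\Pi$ be the orthogonal projection onto the orthogonal complement of the range of $G$. Thus, $\Pi Y_2$ is the part of user 2's observation that the relay cannot affect. Define
\begin{equation}
A=H_1^TH_1,\qquad B=H_2^T\Pi H_2,\qquad S=H_1^TH_1+H_2^TH_2
\end{equation}
These matrices describe user 1, the unjammed part of user 2, and the two users together. We have $A\preceq S$ and $B\preceq S$ in the positive semidefinite order, but $A$ and $B$ need not be comparable. With natural logarithms, let
\begin{equation}
c(M,K)=\frac12\log|I+MK|,\qquad
\mathcal K=\{(K_0,K_1):0\preceq K_1\preceq K_0,\ \tr K_0\le P\}
\end{equation}
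and
\begin{align}
\rho_1(K_0,K_1)&=c(A,K_0)-c(A,K_1)-c(B,K_0)+c(B,K_1)\label{rho1}\\
\rho_2(K_1)&=c(S,K_1)-c(A,K_1)\label{rho2}
\end{align}
Finally, let $\mathcal R$ be the convex hull of all nonnegative pairs that satisfy $R_1\le\rho_1(K_0,K_1)$ and $R_2\le\rho_2(K_1)$ for some $(K_0,K_1)\in\mathcal K$.

\section{An Achievable Scheme}

We first state the scheme for a general memoryless channel $p(y_1,y_2|x,x_1)$. Let $O=(Y_1,X_1)$ be what user 1 knows about a channel use. In the next theorem, we assume that after the block, user 1 can hand user 2 a noiseless message of any finite rate. This message counts as part of user 2's observation.

\begin{Theo}\label{thm:ach}
All nonnegative rate pairs with
\begin{align}
R_1&<I(U;O)-I(U;V,Y_2,T)\label{ach1}\\
R_2&<I(V;Y_2,T)-I(V;U,O)\label{ach2}
\end{align}
are achievable for any distribution $p(u,v,x)p(x_1)p(y_1,y_2|x,x_1)$ with $E\|X\|^2<P$ and any function $T$ of $(U,O)$, provided that $U,V,T$ take finitely many values. If $U$ is constant, (\ref{ach1}) is replaced by $R_1=0$.
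\end{Theo}

Appendix~\ref{app:ach} contains the proof.

\begin{Remark}
For constant $T$ and $X_1$, this is the double binning region of \cite{LMSY}. Letting the forwarded signal depend on the relay's decoded codeword is an idea from \cite{EU}. A cooperation message that is designed not to leak also appears in \cite{GKPC}. What is new here is the joint choice of $T$ and $V$ in the next proposition.
\end{Remark}

\begin{Prop}\label{prop:ach}
We have $\mathcal R\subseteq\mathcal C(\infty)$.
\end{Prop}

\begin{proof}
If $H_2=0$, this is the point-to-point coding theorem, so let $H_2\ne0$. By continuity and time sharing, it suffices to treat $K_1\succ0$ and $\tr K_0<P$, with either $K_0=K_1$, or $K_0\succ K_1$ and $\rho_1>0$. Choose independent vectors
\begin{equation}
U\sim\mathcal N(0,K_0-K_1),\qquad \tilde U\sim\mathcal N(0,K_1),\qquad X_1\sim\mathcal N(0,JI)
\end{equation}
and let $X=U+\tilde U$. Here, $X_1$ is a jamming signal. Regress $O$ and $\tilde U$ on $(U,Y_2)$,
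\begin{equation}
O=L_1U+\Theta_1Y_2+\xi_1,\qquad \tilde U=L_2U+\Theta_2Y_2+\xi_2
\end{equation}
so that $(\xi_1,\xi_2)$ is independent of $(U,Y_2)$. We select
\begin{equation}
T=O-L_1U,\qquad V=\tilde U-L_2U\label{choice}
\end{equation}
Then $(T,V)$ is a function of $(Y_2,\xi_1,\xi_2)$, and therefore
\begin{equation}
I(U;T,V|Y_2)=0\label{noleak}
\end{equation}
By (\ref{noleak}), the right side of (\ref{ach1}) is $I(U;Y_1)-I(U;Y_2)$. This is (\ref{rho1}) with $B$ replaced by $H_2^T(I+JGG^T)^{-1}H_2$, which tends to $B$ as $J\to\infty$. Equation (\ref{noleak}) also gives $I(V;U|Y_2,T)=0$. Hence, the right side of (\ref{ach2}) is
\begin{equation}
I(V;Y_2,T,U)-I(V;U,O)=I(\tilde U;Y_2|U,O)=\rho_2(K_1)
\end{equation}
for every $J$. Appendix~\ref{app:ach} shows that finite-valued $U,V,T$ approach these rates.

It remains to supply the noiseless message. Fix $J$, the quantizers and $\epsilon>0$. Append $\lceil\epsilon n\rceil$ channel uses in which the transmitter is silent and user 1 sends the message with a channel code. Since $G\ne0$, this is reliable once $P_r$ is large enough. During these uses, user 1 receives only noise and user 2 receives a noisy function of the message, so secrecy is unaffected. The rates are divided by $1+\epsilon$, and $\epsilon$ is arbitrary.
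\end{proof}

\begin{Remark}
The vector $V$ is Costa's auxiliary \cite{Costa} for the channel $Y_2$, which is also the choice behind secret DPC in \cite{LLPS}. Because $T$ is formed by the same regression, this one auxiliary serves two purposes. It is harmless to user 1, and it achieves the interference-free rate of the stronger channel $(Y_2,T)$.
\end{Remark}

\section{An Outer Bound}

Let $W$ be a finite-valued random variable jointly distributed with $X^n$, and assume that $\frac1n\sum_iE\|X_i\|^2\le P$. For $M\succeq0$, let $Y_{M,i}=M^{1/2}X_i+Z_i$, where the noise is standard Gaussian and independent of $(W,X^n)$. Define
\begin{equation}
I_0(M)=\frac1nI(X^n;Y_M^n),\qquad I_1(M)=\frac1nI(X^n;Y_M^n|W)\label{Idef}
\end{equation}
Any channel $HX+Z$ with $H^TH=M$ gives the same values.

\begin{Theo}\label{thm:ext}
Each expression below is at most the maximum, over $(K_0,K_1)\in\mathcal K$, of the same expression with every $I_j(M)$ replaced by $c(M,K_j)$.

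\noindent (a) For positive semidefinite $A,B,S$ with $B\preceq S$, and $\mu_1,\mu_2\ge0$,
\begin{equation}
\mu_1\big[I_0(A)-I_1(A)-I_0(B)+I_1(B)\big]+\mu_2\big[I_1(S)-I_1(A)\big]\label{exta}
\end{equation}
(b) For positive semidefinite $B_1,B_2\preceq S$, and $0\le\mu_1\le\mu_2$,
\begin{equation}
\mu_1\big[I_0(S)-I_1(S)-I_0(B_1)+I_1(B_1)\big]+\mu_2\big[I_1(S)-I_1(B_2)\big]\label{extb}
\end{equation}
\end{Theo}

We prove this theorem in Appendix~\ref{app:ext}.

\begin{Remark}
The proof uses three known tools. The first is the optimality conditions of the Gaussian problem, as in \cite{WSS}. The second is the relation between mutual information and estimation error \cite{PV}, which was applied to wiretap channels in \cite{BLPS}. The third is a form of the matrix Fisher information inequality used in \cite{LV,EU2}. Unlike \cite{WSS,LS,EU2}, we do not reduce the problem to a degraded channel. We integrate along a path that joins the two unordered channels, and we compare the integrand with the one on a second path that lies above it.
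\end{Remark}

\begin{Prop}\label{prop:out}
For every $P_r$, we have $\mathcal C(P_r)\subseteq\mathcal R$.
\end{Prop}

\begin{proof}
Take $W=W_1$ in (\ref{Idef}), and let $Y_2^\circ=H_2X+Z_2$. Note that $\Pi Y_2=\Pi Y_2^\circ$. Fano's inequality and the secrecy of $W_1$ give
\begin{align}
nR_1&\le I(W_1;Y_1^n)-I(W_1;\Pi Y_2^n)+o(n)\\
&=n\big[I_0(A)-I_1(A)-I_0(B)+I_1(B)\big]+o(n)
\end{align}
User 1 decodes $W_1$ and learns only $o(n)$ about $W_2$, so $H(W_2|Y_1^n,W_1)\ge nR_2-o(n)$. Also, $Y_2^n$ is a function of $(Y_1^n,Y_2^{\circ n})$ and the relay's independent randomness. Hence, $H(W_2|Y_1^n,Y_2^{\circ n})=o(n)$, and
\begin{align}
nR_2&\le I(W_2;Y_2^{\circ n}|Y_1^n,W_1)+o(n)\\
&\le I(X^n;Y_2^{\circ n}|Y_1^n,W_1)+o(n)=n\big[I_1(S)-I_1(A)\big]+o(n)
\end{align}
By Theorem~\ref{thm:ext}(a), $\mu_1R_1+\mu_2R_2\le\max_{\mathcal K}(\mu_1\rho_1+\mu_2\rho_2)$ for all $\mu_1,\mu_2\ge0$. A pair with $\rho_1<0$ is dominated by $(K_1,K_1)$, so this maximum is attained in $\mathcal R$. The set $\mathcal R$ is compact, convex and closed under decreasing the rates. It is therefore described by these inequalities.
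\end{proof}

\section{The Secrecy Capacity Region}

Propositions~\ref{prop:ach} and \ref{prop:out} together give our main result.

\begin{Theo}\label{thm:main}
The region $\mathcal C(\infty)$ of the Gaussian MIMO CRBC is the convex hull of all nonnegative pairs that satisfy
\begin{align}
R_1&\le\frac12\log\frac{|I+AK_0|}{|I+AK_1|}-\frac12\log\frac{|I+BK_0|}{|I+BK_1|}\\
R_2&\le\frac12\log\frac{|I+SK_1|}{|I+AK_1|}
\end{align}
for some $0\preceq K_1\preceq K_0$ with $\tr K_0\le P$.
\end{Theo}

\begin{Remark}
The largest $R_1$ in this region is the capacity of the MIMO wiretap channel \cite{KW,OH,LS} whose eavesdropper sees $\Pi Y_2$. The largest $R_2$ is $\max_{\tr K\le P}[c(S,K)-c(A,K)]$, which for scalar channels is Corollary 1 of \cite{EU}.
\end{Remark}

\begin{Remark}
The theorem covers out-of-band cooperation as well. Give user 2 one more antenna that hears only the relay, and let the relay reach no other antenna. Then $B=H_2^TH_2$, and we obtain the secrecy capacity region of the Gaussian MIMO BC with an unlimited link from user 1 to user 2 and no jamming.
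\end{Remark}

The theorem also decides, at every finite relay power, when both users can have secrecy.

\begin{Cor}
For any $P_r>0$, the region $\mathcal C(P_r)$ contains a pair with both rates positive if and only if $H_2\ne0$ and $A\not\preceq B$.
\end{Cor}

\begin{proof}
If $H_2=0$, then $\rho_2=0$. If $A\preceq B$, then $\rho_1\le0$, because $c(M,K_0)-c(M,K_1)$ is nondecreasing in $M$. Otherwise, we get $\rho_1>0$ from $K_1=0$ and $K_0=Pvv^T$, where $v$ is a unit vector with $v^T(A-B)v>0$. We get $\rho_2>0$ from any $K_1\succ0$. By convexity and Theorem~\ref{thm:main}, some finite relay power supports two positive rates. Using that code for a small fraction of the time meets any constraint $P_r>0$.
\end{proof}

\section{An Example: Scalar Gaussian CRBC}

Consider the channel of \cite{EU}, where $Y_1=X+Z_1$ and $Y_2=X+X_1+Z_2$, with noise variances $N_1$ and $N_2$. Here $B=0$, and Theorem~\ref{thm:main} becomes
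\begin{align}
R_1&\le\frac12\log\frac{P+N_1}{K+N_1}\\
R_2&\le\frac12\log\left(1+\frac{KN_1}{N_2(K+N_1)}\right)
\end{align}
for some $0\le K\le P$. The boundary is a concave curve, so no convex hull is needed. The region has this form whichever user is stronger.

As $J\to\infty$, the forwarded signal in (\ref{choice}) tends to $T=(Y_1-U,\,X_1+U)$. The second component is the relay's codeword masked by its jamming signal. User 2 subtracts it from $Y_2$, which removes the jamming and the interference together. It is left with $\tilde U+Z_1$ and $\tilde U+Z_2$, and with almost no information about $U$.

For a numerical comparison, take $P=8$, $N_1=1$ and $N_2=2$, as in \cite{EU}. The end points of the boundary are $(1.585,0)$ and $(0,0.265)$ bits. The choice $K=2$ gives $(0.792,0.208)$ bits. At the same $R_2$, time sharing between the end points gives $R_1=0.345$. The jamming and relaying scheme in Proposition 3 of \cite{EU} reaches this $R_2$ only if $\tilde U$ has power above $7$. It then gives $R_1<0.09$, at any relay power.

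\section{Two-sided Cooperation}\label{sec:two}

We now let both users transmit,
\begin{align}
Y_1&=H_1X+G_1X_2+Z_1\\
Y_2&=H_2X+G_2X_1+Z_2
\end{align}
where $G_1$ and $G_2$ may be zero. The powers of $X_1,X_2$ are finite but unrestricted. After the block, the users may also converse over two side links, one in each direction. Each side link is a scalar Gaussian channel with unit input power and fixed noise variance $\sigma^2>0$. There is no limit on the number of its uses, and rates are counted per use of the main channel.

The view of a user consists of everything it has received, together with its private randomness. Each user must decode its own message from its view. The information in its view about the other message must be $o(n)$. As in the single-sided model, the users follow the protocol.

Let $\Pi_k$ project onto the orthogonal complement of the range of $G_k$. Define
\begin{equation}
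B_1=H_2^T\Pi_2H_2,\qquad B_2=H_1^T\Pi_1H_1,\qquad g_k(K)=c(S,K)-c(B_k,K)
\end{equation}
so that $B_k$ describes the unjammed channel of the user who must not learn $W_k$.

\begin{Theo}\label{thm:two}
The secrecy capacity region with two-sided cooperation is the convex hull of all nonnegative pairs that satisfy
\begin{equation}
R_j\le g_j(K_0)-g_j(K_1),\qquad R_k\le g_k(K_1)\label{tworegion}
\end{equation}
for some $(K_0,K_1)\in\mathcal K$ and some ordering $(j,k)$ of the two users.
\end{Theo}

The proof appears in Appendix~\ref{app:two}. The users evaluate a joint decoder by oblivious transfer \cite{Kilian}, which they obtain from the noise of the side links \cite{CrK}. DPC is still needed. Without it, a user could exploit its own message to eavesdrop on the other message.

\begin{Cor}
If $G_1$ and $G_2$ have full row rank, the region is
\begin{equation}
R_1+R_2\le\max_{K\succeq0,\ \tr K\le P}c(S,K)
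\end{equation}
and it is achieved without side links. This includes the two-sided scalar channel of \cite{EU} in the limit of large relay powers.
\end{Cor}

\begin{proof}
Here $B_1=B_2=0$, so (\ref{tworegion}) gives this triangle. To reach the corner $R_1=0$, let user 2 jam with large power, and regard its jamming signal as part of its output. Apply Theorem~\ref{thm:ach} with constant $U$ and $X_1$, and with $V,T$ fine quantizations of $X,Y_1$. The message is delivered as in Proposition~\ref{prop:ach}. The rate tends to $c(S,K)$, since $I(X;Y_1)\to0$. The other corner is symmetric, and time sharing gives the rest.
\end{proof}

The same approach solves a general class of discrete channels. Recall that user 1 is more capable than user 2 if $I(X;Y_1)\ge I(X;Y_2)$ for every input distribution.

\begin{Theo}\label{thm:dm}
Consider a discrete memoryless BC $p(y_1,y_2|x)$ with the side links above, where user 1 is more capable than user 2. Its secrecy capacity region is the closed convex hull of all nonnegative pairs that satisfy
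\begin{equation}
R_1\le I(U;Y_1|Y_2),\qquad R_2\le I(X;Y_2|Y_1,U)
\end{equation}
for some distribution $p(u,x)p(y_1,y_2|x)$.
\end{Theo}

This theorem is proved in Appendix~\ref{app:dm}.

\section{Conclusions}

We determined the secrecy capacity region of the Gaussian MIMO CRBC under strong single-sided and two-sided cooperation. In both cases, two Gaussian layers are optimal. Helping the other user reveals nothing further about the helper's own message, and jamming does no harm to the other user's decoding. Three questions remain open. The first is the exact region at a fixed finite relay power. The second is whether Theorems~\ref{thm:two} and \ref{thm:dm} still hold when the side links are noiseless. The third is the region for more than two users.

\appendices
\appendixpage

\section{Proof of Theorem~\ref{thm:ach}}\label{app:ach}

We use the random binning method of \cite{YAG}, which rests on two standard facts. Let $(U^n,Z^n)$ be i.i.d., with $U$ finite-valued. Assign to each $u^n$ an independent and uniform pair of indices $(W,F)$, with rates $R$ and $\tilde R$. Averaged over this assignment, the following hold as $n\to\infty$.
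\begin{itemize}
\item[(F1)] If $\tilde R>H(U|Z)$, then $U^n$ can be recovered from $(F,Z^n)$ with vanishing error probability.
\item[(F2)] If $R+\tilde R<H(U|Z)$, then the total variation distance between the law of $(W,F,Z^n)$ and the product of the uniform law with the law of $Z^n$ vanishes.
\end{itemize}
These are the Slepian--Wolf theorem and privacy amplification. Both need only the law of large numbers for $-\log p(U|Z)$, so $Z$ may be continuous.

\medskip\noindent\underline{\textbf{Binning:}}
Let all the variables of the theorem be i.i.d.\ over the block. Bin $U^n$ into $(W_1,F_1)$ and $V^n$ into $(W_2,F_2)$. By (\ref{ach1}) and (\ref{ach2}), we can choose
\begin{align}
H(U|O)&<\tilde R_1<H(U|V,Y_2,T)-R_1\\
H(V|Y_2,T)&<\tilde R_2<H(V|U,O)-R_2
\end{align}
If $U$ is constant, we omit $(W_1,F_1)$. By (F1) and (F2), there are binnings with the following properties. The sequence $U^n$ is recoverable from $(F_1,O^n)$, and $V^n$ is recoverable from $(F_2,Y_2^n,T^n)$. The pair $(W_1,F_1)$ is asymptotically uniform and independent of $(W_2,F_2,Y_2^n,T^n)$. The pair $(W_2,F_2)$ is asymptotically uniform and independent of $(W_1,F_1,O^n)$.

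\medskip\noindent\underline{\textbf{Encoding and decoding:}}
Make $(W_1,W_2,F_1,F_2)$ exactly uniform, and keep the conditional law of everything else. This changes the joint law by $o(1)$ in total variation. Averaged over $(F_1,F_2)$, the following quantities all vanish: the two error probabilities, the probability that $\sum_i\|X_i\|^2>nP$, and the distances of $(W_1,(Y_2^n,T^n))$ and $(W_2,O^n)$ from independence. Fix values $(f_1,f_2)$ for which they vanish.

Given the messages, the transmitter draws $X^n$ from its conditional law given $(W_1,W_2,f_1,f_2)$. It sends zero instead if the power constraint would be violated. User 1 sends an i.i.d.\ sequence $X_1^n$, decodes $U^n$, and computes $T^n$ from its estimate. It hands $T^n$ to user 2, who decodes $V^n$.

\medskip\noindent\underline{\textbf{Equivocation computation:}}
The actual law of the messages and observations is within $o(1)$ of the one just analyzed. A message of finite rate that is within $o(1)$ of being independent of an observation has mutual information $o(n)$ with it. This proves the theorem.

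\medskip\noindent\underline{\textbf{Quantization for Proposition~\ref{prop:ach}:}}
Let $[\cdot]_m$ be a sequence of successively finer finite quantizers whose cells generate the Borel sets, with $[U]_m\to U$ in mean square. Mutual informations of the quantized variables converge to those of the original ones \cite{EK}. Put $T'=O-L_1[U]_m$, and apply Theorem~\ref{thm:ach} to $[U]_m$, $[V]_l$ and $[T']_l$, keeping their joint law with $X$.

Given $(U,V,Y_2)$, the vector $T$ is Gaussian with a fixed positive definite covariance, and $T'$ is its shift by $L_1(U-[U]_m)$. Hence, the divergence $\delta_m$ between the laws of $(U,V,Y_2,T')$ and $(U,V,Y_2,T)$ tends to zero. By (\ref{noleak}), the law of $T$ given $(U,V,Y_2)$ does not depend on $U$. Therefore, $I(U;T'|V,Y_2)\le\delta_m$, and
\begin{align}
I([U]_m;[V]_l,Y_2,[T']_l)&\le I(U;Y_2)+\delta_m\\
I([V]_l;[U]_m,O)&\le I(V;U,O)
\end{align}
As $m\to\infty$, the two positive terms in (\ref{ach1}) and (\ref{ach2}) tend to $I(U;O)$ and $I([V]_l;Y_2,[T]_l)$. Letting $l\to\infty$ then gives the Gaussian rates.

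\section{Proof of Theorem~\ref{thm:ext}}\label{app:ext}

Adding $\epsilon I$ to $M$ changes $I_j(M)$ and $c(M,K_j)$ by at most $\epsilon P/2$. We may thus assume that all the channel matrices are positive definite. By continuity, we may also assume that $\mu_1,\mu_2>0$.

\subsection{A monotone gradient}

Let $\Sigma=\frac1n\sum_iE[X_iX_i^T]$. Let $\Phi_0(M)$ be the error covariance of $E[X_i|Y_M^n]$, averaged over $i$, and let $\Phi_1(M)$ be the same for $E[X_i|Y_M^n,W]$. Then $0\preceq\Phi_1(M)\preceq\Phi_0(M)\preceq\Sigma$. By the gradient formula of \cite{PV}, along any smooth path of positive definite matrices,
\begin{equation}
dI_j(M)=\frac12\tr\big(\Phi_j(M)\,dM\big)\label{immse}
\end{equation}

Fix reference covariances $K_0\succeq K_1\succeq0$, and define
\begin{align}
E_j(M)&=I_j(M)-c(M,K_j)\\
\Gamma_j(M)&=(K_j+M^{-1})^{-1}\\
\Xi_j(M)&=(I+K_jM)\Phi_j(M)(I+MK_j)-K_jMK_j-K_j
\end{align}
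The gradient of $c(M,K)$ with respect to $K$, at $K_j$, is $\frac12\Gamma_j(M)$. The map $\Gamma_j$ is an order isomorphism from the positive definite matrices onto the convex set $\{\Gamma\succ0:\Gamma^{-1}\succ K_j\}$. This set contains every matrix that lies between two of its members. We use $\Gamma_j$ as a coordinate. Since $dM=(I+MK_j)\,d\Gamma_j\,(I+K_jM)$, equation (\ref{immse}) gives
\begin{equation}
dE_j=\frac12\tr\big(\Xi_j\,d\Gamma_j\big)\label{grad}
\end{equation}

\begin{Lem}\label{lem:xi}
The matrices $\Xi_j$ have the following properties.
\begin{itemize}
\item[(i)] If $M\preceq M'$, then $\Xi_j(M')\preceq\Xi_j(M)\preceq\Sigma-K_j$.
\item[(ii)] If $N\succeq0$ and $NK_1=0$, then $\tr(N\Xi_1(M))\ge0$.
\item[(iii)] If $N\succeq0$ and $N(K_0-K_1)=0$, then $\tr(N\Xi_1(M))\le\tr(N\Xi_0(M))$.
\end{itemize}
\end{Lem}

\begin{proof}
For (i), drop the index $j$ and put $\Delta=M'-M$. Observing $Y_{M'}^n$ is equivalent to observing $Y_M^n$ together with $\Delta^{1/2}X_i+Z_i'$ for all $i$, with fresh noise $Z_i'$. Let $e_i$ be the estimation error of $X_i$ before this additional observation. After it, we know $\Delta^{1/2}e_i+Z_i'$. Correct the estimate by $L\Delta^{1/2}(\Delta^{1/2}e_i+Z_i')$, where $L=(I+KM')^{-1}K$. The conditional mean does at least as well, so
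\begin{equation}
\Phi(M')\preceq(I-L\Delta)\Phi(M)(I-L\Delta)^T+L\Delta L^T
\end{equation}
We have $(I+KM')(I-L\Delta)=I+KM$ and $(I+KM')L=K$. Hence,
\begin{equation}
(I+KM')\Phi(M')(I+M'K)\preceq(I+KM)\Phi(M)(I+MK)+K\Delta K
\end{equation}
which is the first inequality. The argument also applies when $M=0$. Since $\Xi(0)=\Phi(0)-K\preceq\Sigma-K$, the second inequality follows.

For (ii), the condition $NK_1=0$ gives $\tr(N\Xi_1)=\tr(N\Phi_1)\ge0$. For (iii), write
\begin{equation}
\tr(N\Xi_j)=\tr\big((I+MK_j)N(I+K_jM)\Phi_j\big)-\tr(K_jNK_jM)-\tr(NK_j)
\end{equation}
Since $NK_0=NK_1$, only $\Phi_j$ depends on $j$ in this expression. Its coefficient is positive semidefinite, and $\Phi_1\preceq\Phi_0$.
\end{proof}

\subsection{Proof of part (a)}

Let $(K_0,K_1)$ maximize the Gaussian expression over $\mathcal K$, and put $Q=K_0-K_1$. We must show that
\begin{equation}
\mu_1[E_0(A)-E_0(B)]-\mu_1[E_1(A)-E_1(B)]+\mu_2[E_1(S)-E_1(A)]\le0\label{goal}
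\end{equation}
Write $a_j,b_j,s_j$ for $\Gamma_j(A),\Gamma_j(B),\Gamma_j(S)$. The constraints are convex and strictly feasible, so the Karush--Kuhn--Tucker conditions hold. That is, there are $\lambda\ge0$ and $\Lambda_1,\Lambda_2\succeq0$ such that
\begin{align}
\mu_1(a_0-b_0)+\Lambda_1&=\lambda I\label{kkt0}\\
\mu_1(a_1-b_1)+\Lambda_1&=\mu_2(s_1-a_1)+\Lambda_2\label{kkt1}\\
\Lambda_1Q=0,\qquad \Lambda_2K_1&=0,\qquad \lambda(P-\tr K_0)=0\label{slack}
\end{align}

We start with the first term of (\ref{goal}). Define a path $C_t$ from $C_0=B$ to $C_1=A$ by
\begin{equation}
\Gamma_0(C_t)=(1-t)b_0+ta_0,\qquad 0\le t\le1
\end{equation}
By (\ref{grad}) and (\ref{kkt0}),
\begin{align}
\mu_1[E_0(A)-E_0(B)]&=\frac12\int_0^1\tr\big((\lambda I-\Lambda_1)\Xi_0(C_t)\big)dt\\
&\le-\frac12\int_0^1\tr\big(\Lambda_1\Xi_0(C_t)\big)dt\label{term1}
\end{align}
where (\ref{term1}) holds because $\lambda\tr\Xi_0\le\lambda(P-\tr K_0)=0$, by Lemma~\ref{lem:xi}(i) and (\ref{slack}).

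For the second term, we follow the same path in the other coordinate. Let
\begin{equation}
\gamma_t=\Gamma_1(C_t)=\big(\Gamma_0(C_t)^{-1}-Q\big)^{-1},\qquad L_t=I+\gamma_tQ
\end{equation}
Differentiating twice gives
\begin{align}
\dot\gamma_t&=L_t(a_0-b_0)L_t^T\\
\ddot\gamma_t&=2L_t(a_0-b_0)(Q+Q\gamma_tQ)(a_0-b_0)L_t^T\succeq0\label{convex}
\end{align}
Since $Q\Lambda_1=0$, we have $L_t\Lambda_1=\Lambda_1$. Thus, (\ref{kkt0}) implies
\begin{equation}
\Psi_t:=\mu_1\dot\gamma_t+\Lambda_1=\lambda L_tL_t^T\succeq0
\end{equation}
By (\ref{convex}), $\Psi_t$ is nondecreasing in $t$. By (\ref{grad}),
\begin{equation}
-\mu_1[E_1(A)-E_1(B)]=\frac12\int_0^1\tr\big((\Lambda_1-\Psi_t)\Xi_1(C_t)\big)dt\label{term2}
\end{equation}

For the third term, we build a second path,
\begin{equation}
d_t=a_1+\frac1{\mu_2}\int_t^1\Psi_u\,du
\end{equation}
It decreases to $d_1=a_1$, and (\ref{kkt1}) gives $d_0=s_1+\Lambda_2/\mu_2$. Put $\tilde S=S+\Lambda_2/\mu_2$. Since $\Lambda_2K_1=0$, we have
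\begin{equation}
\Gamma_1(\tilde S)=d_0,\qquad c(\tilde S,K_1)=c(S,K_1)
\end{equation}
As $I_1$ is nondecreasing, it follows that $E_1(S)\le E_1(\tilde S)$. Each $d_t$ lies between $a_1$ and $d_0$, so $d_t=\Gamma_1(D_t)$ for a path $D_t$ from $\tilde S$ to $A$. Moreover,
\begin{equation}
d_t\succeq ta_1+(1-t)d_0\succeq ta_1+(1-t)b_1\succeq\gamma_t
\end{equation}
The first inequality holds because $\Psi_t$ is nondecreasing, the second because $\tilde S\succeq S\succeq B$, and the third by (\ref{convex}). Hence, $D_t\succeq C_t$. Now (\ref{grad}) and Lemma~\ref{lem:xi}(i) give
\begin{equation}
\mu_2[E_1(S)-E_1(A)]\le\frac12\int_0^1\tr\big(\Psi_t\Xi_1(D_t)\big)dt\le\frac12\int_0^1\tr\big(\Psi_t\Xi_1(C_t)\big)dt\label{term3}
\end{equation}
Adding (\ref{term1}), (\ref{term2}) and (\ref{term3}), we bound the left side of (\ref{goal}) by
\begin{equation}
\frac12\int_0^1\tr\big(\Lambda_1[\Xi_1(C_t)-\Xi_0(C_t)]\big)dt
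\end{equation}
This is nonpositive by Lemma~\ref{lem:xi}(iii).

\subsection{Proof of part (b)}

Take $K_0=\Sigma+\epsilon I$, and let $K_1$ maximize the Gaussian expression over $0\preceq K_1\preceq K_0$. With $\nu=\mu_2-\mu_1\ge0$, the difference between (\ref{extb}) and its Gaussian value is
\begin{equation}
\mu_1[E_0(S)-E_0(B_1)]+\nu[E_1(S)-E_1(B_2)]+\mu_1[E_1(B_1)-E_1(B_2)]\label{goalb}
\end{equation}
The first term is nonpositive by (\ref{grad}), since $S\succeq B_1$ and $\Xi_0\preceq\Sigma-K_0\preceq0$.

Write $s,\beta_1,\beta_2$ for $\Gamma_1(S),\Gamma_1(B_1),\Gamma_1(B_2)$. The optimality of $K_1$ gives $\Lambda_1,\Lambda_2\succeq0$ such that
\begin{equation}
\nu(s-\beta_2)+\mu_1(\beta_1-\beta_2)=\Lambda_1-\Lambda_2,\qquad \Lambda_1(K_0-K_1)=0,\qquad \Lambda_2K_1=0
\end{equation}
Define paths by $\Gamma_1(C_t)=(1-t)\beta_2+t\beta_1$ and $\Gamma_1(D_t)=(1-t)\beta_2+ts$. Then $D_t\succeq C_t$ and $s-\beta_2\succeq0$. The last two terms of (\ref{goalb}) therefore sum to
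\begin{align}
&\frac12\int_0^1\Big[\nu\tr\big((s-\beta_2)\Xi_1(D_t)\big)+\mu_1\tr\big((\beta_1-\beta_2)\Xi_1(C_t)\big)\Big]dt\nonumber\\
&\qquad\le\frac12\int_0^1\tr\big((\Lambda_1-\Lambda_2)\Xi_1(C_t)\big)dt\le\frac12\tr\big(\Lambda_1(K_0-K_1)\big)=0
\end{align}
where we used Lemma~\ref{lem:xi}(i) and (ii). Letting $\epsilon\to0$ completes the proof, by the continuity of the Gaussian expression and the compactness of $\mathcal K$.

\section{Proof of Theorem~\ref{thm:two}}\label{app:two}

\noindent\underline{\textbf{Converse:}}
By symmetry, it suffices to bound $\mu_1R_1+\mu_2R_2$ for $\mu_1\le\mu_2$. Let $Y_k^\circ=H_kX+Z_k$ and $Y^\circ=(Y_1^\circ,Y_2^\circ)$. Both views are functions of $Y^{\circ n}$, the users' private randomness and the noise of the side links. Hence, both messages can be decoded from $Y^{\circ n}$. The view of user $k$ contains $\Pi_kY_k^{\circ n}$, and it determines $W_k$ up to $o(n)$ entropy. Fano's inequality and secrecy thus give
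\begin{align}
nR_1&\le I(W_1;Y^{\circ n})-I(W_1;\Pi_2Y_2^{\circ n})+o(n)\label{conv1}\\
nR_2&\le I(W_2;Y^{\circ n}|W_1)-I(W_2;\Pi_1Y_1^{\circ n}|W_1)+o(n)\nonumber\\
&\le I(X^n;Y^{\circ n}|\Pi_1Y_1^{\circ n},W_1)+o(n)\label{conv2}
\end{align}
With $W=W_1$, the right sides of (\ref{conv1}) and (\ref{conv2}) are, up to $o(n)$, $n$ times the two brackets in (\ref{extb}). Theorem~\ref{thm:ext}(b) then bounds $\mu_1R_1+\mu_2R_2$ by its maximum over (\ref{tworegion}).

\medskip\noindent\underline{\textbf{Private evaluation:}}
The next lemma is a known consequence of oblivious transfer \cite{Kilian,CrK}. We include the short proof for Gaussian links.

\begin{Lem}\label{lem:ot}
Let user $k$ hold an element $o_k$ of a finite set. Let $\varphi_1,\varphi_2$ be functions of $(o_1,o_2)$, and let $\delta>0$. There is a conversation over the side links after which user $k$ knows $\varphi_k$, except with probability $\delta$. Its record of the conversation can be simulated from $(o_k,\varphi_k)$ to within $\delta$ in total variation.
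\end{Lem}

\begin{proof}
We deliver $\varphi_2$, and the users then exchange roles. User 1 writes down the table $(\varphi_2(o_1,j))_j$, which has, say, $N$ entries of $\ell$ bits. It sends $m$ independent uniform signs, and user 2 receives $r_1,\ldots,r_m$. The magnitude $|r_i|$ is independent of the sign that was sent. Given $|r_i|$, the received sign is wrong with probability $1/(1+e^{2|r_i|/\sigma^2})$.

User 2 draws $N$ disjoint ordered lists of $\ell$ positions each, uniformly at random subject to two conditions. List number $o_2$ uses only positions with $|r_i|>\theta$, and the other lists use only positions with $|r_i|<1/\theta$. If this is impossible, it drops the conditions. Since the positions are exchangeable, the lists are uniformly distributed and independent of $o_2$ and of the signs.

User 2 sends the lists. User 1 returns each entry of its table, added modulo two to the signs on the corresponding list. Both of these messages are protected by channel codes. Choose $\theta$ large, and then $m$ large. User 2 recovers entry $o_2$, while the signs that mask the other entries are almost uniform given everything else that it sees.
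\end{proof}

\noindent\underline{\textbf{Achievability:}}
By symmetry, take $(j,k)=(1,2)$. Choose $U,\tilde U$ and $X$ as in Proposition~\ref{prop:ach}. Both users send independent $\mathcal N(0,JI)$ jamming signals, and we put $O_k=(Y_k,X_k)$. Let $V=\tilde U-L_2U$, where $L_2$ is the coefficient of $U$ in the regression of $\tilde U$ on $(U,O_2)$. Then $I(U;V|O_2)=0$.

Quantize $U$ and $V$, and bin them as in Appendix~\ref{app:ach}, now with
\begin{align}
H(U|O_1,O_2)&<\tilde R_1<H(U|V,O_2)-R_1\\
H(V|U,O_1,O_2)&<\tilde R_2<H(V|U,O_1)-R_2
\end{align}
The argument there gives a code with two properties. First, both messages can be decoded from $(O_1^n,O_2^n)$, and also from sufficiently fine finite quantizations of these sequences. Second, $W_1$ is asymptotically independent of $(O_2^n,W_2)$, and $W_2$ is asymptotically independent of $(O_1^n,W_1)$. The users apply Lemma~\ref{lem:ot} to the two joint decoders, with $\delta\to0$. The view of user $k$ can then be simulated from $(O_k^n,W_k)$ to within $o(1)$, so both messages are secret.

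The conditions above can be met whenever
\begin{align}
R_1&<I(U;O_1,O_2)-I(U;V,O_2)\\
R_2&<I(V;U,O_1,O_2)-I(V;U,O_1)
\end{align}
Quantization does not increase the subtracted terms, and the positive terms converge as it is refined. For the Gaussian variables, the right sides equal
\begin{equation}
I(U;O_1,O_2)-I(U;O_2)\qquad\text{and}\qquad I(\tilde U;O_2|U,O_1)
\end{equation}
Together, the users know both jamming signals, so $(O_1,O_2)$ is a channel with matrix $S$. As $J\to\infty$, the matrices of the channels $O_2$ and $O_1$ tend to $B_1$ and $B_2$. We therefore obtain (\ref{tworegion}). By continuity, we may take both layers positive definite, and then both rates are positive unless some $g_k$ vanishes identically. In that case, only one message is sent, with constant $U$.

\section{Proof of Theorem~\ref{thm:dm}}\label{app:dm}

\noindent\underline{\textbf{Converse:}}
The steps leading to (\ref{conv1}) and (\ref{conv2}) give, up to $o(n)$,
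\begin{align}
nR_1&\le I(X^n;Y_1^n|Y_2^n)-I(X^n;Y_1^n|Y_2^n,W_1)\\
nR_2&\le I(X^n;Y_2^n|Y_1^n,W_1)
\end{align}
Hence, for $\mu_1\le\mu_2$,
\begin{align}
n(\mu_1R_1+\mu_2R_2)&\le\mu_1I(X^n;Y_1^n|Y_2^n)+(\mu_2-\mu_1)I(X^n;Y_2^n|Y_1^n,W_1)\nonumber\\
&\quad+\mu_1\big[I(X^n;Y_2^n|W_1)-I(X^n;Y_1^n|W_1)\big]+o(n)
\end{align}
Let $U_i=(W_1,Y_1^{i-1},Y_{2,i+1}^n)$. Since the channel is memoryless, the first two mutual informations are at most $\sum_iI(X_i;Y_{1,i}|Y_{2,i})$ and $\sum_iI(X_i;Y_{2,i}|Y_{1,i},U_i)$. By the sum identity of \cite{CK}, the bracket equals $\sum_i[I(X_i;Y_{2,i}|U_i)-I(X_i;Y_{1,i}|U_i)]$. Recombining the terms for each $i$, we obtain
\begin{equation}
\mu_1R_1+\mu_2R_2\le\max_{p(u,x)}\big[\mu_1I(U;Y_1|Y_2)+\mu_2I(X;Y_2|Y_1,U)\big]\label{dmbound}
\end{equation}
When $\mu_1=\mu_2=1$, the expression in the maximum equals
\begin{equation}
I(X;Y_1|Y_2)+I(X;Y_2|U)-I(X;Y_1|U)
\end{equation}
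This is at most $I(X;Y_1|Y_2)$, because user 1 is more capable. For $\mu_1>\mu_2$, it follows that $\mu_1R_1+\mu_2R_2\le\mu_1\max_{p(x)}I(X;Y_1|Y_2)$, which is attained by $U=X$. Thus, (\ref{dmbound}) holds for all nonnegative weights.

\medskip\noindent\underline{\textbf{Achievability:}}
Bin $U^n$ into $(W_1,F_1)$ and $X^n$ into $(W_2,F_2)$, with
\begin{align}
H(U|Y_1,Y_2)&<\tilde R_1<H(U|Y_2)-R_1\\
H(X|U,Y_1,Y_2)&<\tilde R_2<H(X|U,Y_1)-R_2
\end{align}
These conditions can be met when the two inequalities of the theorem are strict. Since user 1 is more capable, $H(X|U,Y_1)\le H(X|U,Y_2)$. By (F2), the pair $(W_2,F_2)$ is therefore asymptotically uniform and independent of $(U^n,Y_1^n)$, and also of $(U^n,Y_2^n)$. The pair $(W_1,F_1)$ is asymptotically uniform and independent of $Y_2^n$.

Fixing $(F_1,F_2)$ as in Appendix~\ref{app:ach}, we obtain a code in which both messages can be decoded from $(Y_1^n,Y_2^n)$. In this code, $W_1$ is asymptotically independent of $(Y_2^n,W_2)$, and $W_2$ is asymptotically independent of $(Y_1^n,W_1)$. Lemma~\ref{lem:ot} then completes the scheme. If one of the two rates is zero, we send only the other message, using $U=X$ or a constant $U$. Time sharing gives the convex hull.

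\end{document}
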